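\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\LB}{\mathcal{L}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\mathfrak{n}}

\begin{document}
\title[What Coorbit Spaces Determine]{Coorbit Spaces of Nilpotent Lie Groups \\ Determine the Phase Space \\ but Not the Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the coorbit spaces of square-integrable representations of nilpotent Lie groups without any assumption on how the representations are realised. If two representations have the same homogeneous (isometrically invariant) coorbit spaces, then their phase spaces $G/Z(G)$ are isomorphic.

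The group itself cannot be recovered. Infinitely many pairwise non-isomorphic groups of dimension seven, among them the Dynin-Folland group, can be represented on $L^2(\R^3)$ so that their coorbit spaces coincide for every admissible function space, including all mixed norms and all polynomially moderate weights. A rigidity statement suggested by Gr\"ochenig is therefore false as it stands, and true modulo the centre.
\end{abstract}

\maketitle

\section{Introduction}

The coorbit theory of Feichtinger and Gr\"ochenig~\cite{FG} attaches a Banach space $\Co_\pi(Y)$ to a square-integrable representation $\pi$ and a translation-invariant function space $Y$. For the Schr\"odinger representation it produces the modulation spaces. Fischer, Rottensteiner and Ruzhansky~\cite{FRR} asked whether other nilpotent groups produce anything else, and how one could tell. They showed that the Dynin-Folland group does, by identifying its coorbit spaces $E^{p,q}_s(\R^{2n+1})$ with decomposition spaces and applying the results of Voigtlaender~\cite{Voi}. Gr\"ochenig~\cite{Gr21} found further examples and distinguished them by their invariance properties. He suggested that two representations on one Hilbert space can have the same coorbit spaces only if $G_1/\ker\pi_1$ and $G_2/\ker\pi_2$ are isomorphic.

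Both papers compare explicit realisations on $L^2(\R^d)$, and a change of realisation moves the coorbit spaces. This leads to the question studied here. What do the coorbit spaces reveal about the group when nothing is known about the realisation? The isomorphism class of $\Co_\pi(L^p)$ is of no help, since it is that of $\ell^p$ for every group (see \cite[\S2]{Gr21}).

We give two answers, one positive and one negative. Call $N = G/Z(G)$ the phase space, and call a coorbit space homogeneous if left translations are isometries of $Y$. The unweighted spaces $M^{p,q}$ and $E^{p,q}$ are of this kind.
\begin{itemize}
\item \emph{The phase space is determined} (Theorem~\ref{thm:rigid}). If two square-integrable representations of arbitrary nilpotent groups, realised in any way on the same Hilbert space, have the same homogeneous coorbit spaces, then their phase spaces are isomorphic Lie groups.
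\item \emph{The group is not determined} (Theorem~\ref{thm:flex} and Corollary~\ref{cor:DF}). There are infinitely many pairwise non-isomorphic groups with representations on $L^2(\R^3)$ such that, for every admissible $Y$, the space $\Co_\pi(Y)$ is the same for all of them. The Dynin-Folland group is one of these groups, so all of them produce all the spaces $E^{p,q}_s(\R^3)$.
\end{itemize}
Thus Gr\"ochenig's statement fails even when all coorbit spaces are required to agree. It holds for the homogeneous spaces once kernels are replaced by projective kernels.

For wavelet transforms, the comparison problem has been treated by coarse geometry in \cite{FK,FVV}. There the Fourier transform supplies a map between the two groups, whereas here the map has to be extracted from the function spaces. Our starting point is Gr\"ochenig's use of invariance. We then build a measure coupling, in the spirit of Gromov's dynamical criterion as used by Shalom~\cite{Sh}, and compare its cocycle with an independent copy, a device familiar from \cite{MS,Po}.

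The counterexample rests on the description of Gabor-type frames by projective modules, due to Rieffel~\cite{Ri88} and Luef~\cite{Lu} and developed for nilpotent groups by B\'edos, Enstad and van Velthoven~\cite{BEV}. The new observation is that coorbit spaces are invariant under left as well as right translations. A central element of the phase space can then be a commutator of operators which commute with all Gram matrices, and this destroys the $K$-theory classes that would tell the groups apart.

\medskip
The paper is organised as follows. Section~\ref{sec:coorbit} fixes the class of spaces. In Section~\ref{sec:corr} we derive a correspondence between two phase spaces from the equality of their coorbit spaces, and in Section~\ref{sec:rigid} we turn it into an isomorphism. Section~\ref{sec:groups} places the Dynin-Folland group in a family of groups with a common phase space. In Section~\ref{sec:flex} we show that members of this family have the same coorbit spaces.

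\medskip
\noindent\textbf{Convention.} All nilpotent Lie groups are connected and simply connected. `Square-integrable' means irreducible, unitary and square-integrable modulo the centre. A point of $G/Z(G)$ occurring as an argument of $\pi$ is lifted to $G$ arbitrarily, unless a lift is specified.

\section{Coorbit Spaces of Nilpotent Lie Groups}\label{sec:coorbit}

In this section we collect the notation and the two estimates from coorbit theory that we need.

Let $\pi$ be a square-integrable representation of $G$ on $\HS$ and let $N = G/Z(G)$. We fix a left-invariant Riemannian distance $d$ on $N$ and write $|x| = d(e,x)$. Closed balls are denoted by $B(x,r)$ and $B_r = B(e,r)$, and Haar measure by $|\cdot|$. The volume $|B_r|$ is doubling, and $|B_{r+1}|/|B_r| \to 1$ as $r\to\infty$ (see \cite{Br}). In particular the balls are two-sided F\o lner sets.

Fix a smooth unit vector $g$ and put $Vf(x) = \langle f,\pi(x)g\rangle$ for $f$ in the space $\HS^{-\infty}$ of distribution vectors. We normalise Haar measure so that $\|Vf\|_{L^2(N)} = \|f\|$. Matrix coefficients of smooth vectors decay faster than any power of $1+|x|$ by \cite[Thm.~4.5.11]{CG}.

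\begin{dfn}
A solid Banach function space $Y \subset L^1_{\rm loc}(N)$ with the Fatou property is \emph{admissible} if it contains the indicator functions of compact sets and the left and right translations by $a\in N$ act on it with norms $O((1+|a|)^s)$ for some $s$. It is \emph{homogeneous} if, in addition, the left translations are isometries. We set
\[
\Co_\pi(Y) = \{ f\in\HS^{-\infty} \mid |Vf|\in Y\}, \qquad \|f\|_{\Co_\pi(Y)} = \|Vf\|_Y,
\]
and call this space homogeneous if $Y$ is.
\end{dfn}

The weighted spaces $L^p_m$ of \cite{Gr21} and the weighted mixed-norm spaces of \cite{FRR} are admissible. Right convolution with a rapidly decreasing function is bounded on every admissible space. With the reproducing formula this gives the following standard estimates (cf.~\cite{FG,Gr91}). If every unit ball contains a bounded number of the points $x_i$, then
\begin{equation}\label{eq:atoms}
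\begin{aligned}
\Bigl\|\sum_i c_i\pi(x_i)g\Bigr\|_{\Co_\pi(Y)} &\lesssim \Bigl\|\sum_i |c_i|\one_{B(x_i,1)}\Bigr\|_Y,\\
\Bigl\|\sum_i |Vf(x_i)|\one_{B(x_i,1)}\Bigr\|_Y &\lesssim \|f\|_{\Co_\pi(Y)}.
\end{aligned}
\end{equation}
The constants depend only on $g$, $Y$ and that bound, and the radius $1$ may be replaced by any other fixed radius.

\section{A Correspondence Between the Phase Spaces}\label{sec:corr}

In this section and the next, $\pi$ and $\pi'$ are square-integrable representations of $G$ and $G'$ on the same Hilbert space $\HS$, with phase spaces $N,N'$ and windows $g,g'$. We assume:
\begin{itemize}
\item[(H)] Every homogeneous coorbit space of $\pi$ or $\pi'$ which is contained in $\HS$ is also a homogeneous coorbit space of the other representation.
\end{itemize}
The two norms on such a space are equivalent by the closed graph theorem. We give $N\times N'$ the maximum of the two distances.

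\subsection{The Correspondence}

Put $K(x,y) = |\langle\pi(x)g,\pi'(y)g'\rangle|$. This function is uniformly continuous on $N\times N'$, and $\int K(x,y)^2\,dy = \int K(x,y)^2\,dx = 1$.

\begin{lem}\label{lem:Lambda}
There are $\e>0$ and a $1$-separated set $\Lambda\subset N\times N'$ such that:
\begin{itemize}
\item[(i)] $K\geq\e$ on $\Lambda$;
\item[(ii)] $\Lambda$ meets every set $B(x,1)\times N'$ and every set $N\times B(y,1)$;
\item[(iii)] for each $r$, the number of points of $\Lambda$ in $B(x,r)\times N'$ or in $N\times B(y,r)$ is bounded uniformly in $x,y$.
\end{itemize}
\end{lem}

\begin{proof}
By (H), the vectors $\pi(x)g$ are bounded in $\Co_{\pi'}(L^1)$. Hence $\int K(x,y)\,dy\leq C$, and so $\sup_yK(x,y)\geq 1/C$ for every $x$. The same holds with the variables exchanged. Take $\e = 1/(2C)$ and let $\Lambda$ be a maximal $1$-separated subset of $\{K\geq\e\}$. Then (i) and (ii) hold. Moreover $K\geq\e/2$ on disjoint balls of a fixed radius around the points of $\Lambda$, and the integral of $K^2$ over $B(x,r+1)\times N'$ is $|B_{r+1}|$. This gives (iii).
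\end{proof}

\subsection{Matching Left Translations}

An \emph{$r$-family} is a finite family of distinct pairs
\[
\bigl((x_i,y_i),(x_i',y_i')\bigr)\in\Lambda\times\Lambda
\]
for which there is an $a\in N$ with $d(ax_i,x_i')\leq r$ for all $i$. By Lemma~\ref{lem:Lambda}(iii), a ball of radius $\rho$ contains at most $C(r,\rho)$ of the points $x_i$, counted with multiplicity. The same holds for the $x_i'$, the $y_i$ and the $y_i'$.

\begin{prop}\label{prop:match}
For every $r$ there are $R,c>0$ with the following property. For each $r$-family with $m$ members there is a $b\in N'$ such that $d(by_i,y_i')\leq R$ for at least $cm$ indices $i$. The same holds with $N$ and $N'$ exchanged.
\end{prop}

\begin{proof}
\emph{Step 1: a norm inequality.} Let $Y'\subset L^2(N')$ be homogeneous. We claim that every $r$-family satisfies
\begin{equation}\label{eq:ineq}
\Bigl\|\sum_i\one_{B(y_i',1)}\Bigr\|_{Y'}\leq C(Y',r)\Bigl\|\sum_i\one_{B(y_i,1)}\Bigr\|_{Y'}.
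\end{equation}
By (H) we have $\Co_{\pi'}(Y') = \Co_\pi(Y)$ with $Y$ homogeneous. For independent random signs $\sigma_i,\tau_i$ put
\[
T = \sum_i\sigma_i\langle\,\cdot\,,\pi(x_i)g\rangle\,\pi(x_i')g,\qquad f = \sum_i\tau_i\,\pi'(y_i)g'.
\]
By \eqref{eq:atoms} and the left invariance of $Y$, the norm of $T$ on $\Co_\pi(Y)$ is bounded independently of the family and the signs. Also
\[
\mathbb{E}|\langle Tf,\pi'(y_i')g'\rangle|\geq\bigl|\mathbb{E}\,\sigma_i\tau_i\langle Tf,\pi'(y_i')g'\rangle\bigr| = K(x_i,y_i)K(x_i',y_i')\geq\e^2.
\]
Now \eqref{eq:ineq} follows from \eqref{eq:atoms} for $\pi'$ and the convexity of the norm.

\emph{Step 2: sparse families.} Suppose the proposition fails for some $r$. We show that for all $n,\rho\geq1$ there are $r$-families of arbitrarily large size $m$ in which the $y_i'$ are $\rho$-separated and
\begin{equation}\label{eq:sparse}
\#\{i\mid d(by_i',y_j)\leq n\text{ for some }j\}\leq m/n\qquad\text{for all }b\in N'.
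\end{equation}

Choose a Euclidean ball $W$ in the Lie algebra of $N'$ and a radius $R$ with $B_n\subset\exp W\subset B_R$. Given an $r$-family and $b\in N'$, draw an edge $i\to j$ whenever $y_j^{-1}by_i'\in\exp W$. All in-degrees and out-degrees of this graph are at most $\Delta = C(r,R)$. Put $p = 1/(2n(\Delta+2))$.

Take a family which violates the conclusion for $R$ and a small $c$. It has more than $1/c$ members, since a single pair can always be matched. Pass to a maximal subfamily in which the $y_i'$ are $\rho$-separated, and let $\ell$ be its size. This loses at most a factor $C(r,\rho)$. If $c$ is small enough, then $\ell$ is as large as we wish and each graph has at most $p^2\ell$ loops.

The edges are defined by $\ell^2$ polynomial inequalities of bounded degree in $\log b$. By Warren's bound on the number of sign patterns~\cite{Wa}, only $O(\ell^{2\dim N'})$ different graphs occur. Keep each index independently with probability $p$. In a fixed graph, the expected number of surviving edges other than loops is at most $\Delta p^2\ell$, and changing one index alters this number by at most $2\Delta$. By the bounded differences inequality~\cite{Mc}, it exceeds $(\Delta+1)p^2\ell$ with probability at most $\exp(-p^4\ell/(2\Delta^2))$.

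For large $\ell$ there is therefore a selection of $m\geq p\ell/2$ indices on which every graph has at most $(\Delta+2)p^2\ell\leq m/n$ edges. This gives \eqref{eq:sparse}.

\emph{Step 3: a space violating \eqref{eq:ineq}.} Fix a large $s$ and put
\[
F^\sharp(y) = \int_{N'}|F(yu)|(1+|u|)^{-s}\,du.
\]
We choose families $I_n$ from Step 2 inductively, with parameters $n,\rho_n$ and sizes $m_n\geq\max(n^2,nm_{n-1})$, on disjoint index sets. Let
\[
F_n = \sum_{i\in I_n}\one_{B(y_i,1)},\qquad F_n' = \sum_{i\in I_n}\one_{B(y_i',1)}.
\]
Then $F_n^\sharp\leq C$ everywhere, and $F_n^\sharp\leq C/n$ at distance greater than $n$ from all $y_i$ with $i\in I_n$. Here $C$ does not depend on $n$. Since $F_n^\sharp(y) = O_n((1+|y|)^{-s})$, we can choose $\rho_k$ so large that
\[
\sum_{i\in I_k}F_n^\sharp(by_i')\leq C+1\qquad\text{for all }n<k\text{ and all }b\in N'.
\]
Define
\[
\|F\|_{Y'} = \|F\|_{L^2}+\sup_k\ \sup_{b\in N'}\ \sum_{i\in I_k}F^\sharp(by_i').
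\]
The second term is at most a constant times $\|F\|_{L^1}$. The norm is left-invariant, and right translation by $v$ has norm at most $(1+|v|)^s$. So $Y'$ is homogeneous and contained in $L^2$.

Taking $k=n$ and $b=e$ gives $\|F_n'\|_{Y'}\gtrsim m_n$. Treating the cases $k<n$, $k=n$ and $k>n$ separately, and using \eqref{eq:sparse} for $k=n$, we get
\[
\|F_n\|_{Y'}\lesssim\sqrt{m_n}+m_{n-1}+m_n/n+1\lesssim m_n/n.
\]
This contradicts \eqref{eq:ineq}.
\end{proof}

\begin{cor}\label{cor:folner}
For every $r$ there is a $C_r$ such that $\bigl||x|-|x'|\bigr|\leq C_r$ whenever $(x,y),(x',y')\in\Lambda$ and $d(y,y')\leq r$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:match} with $N$ and $N'$ exchanged. Among any $m$ of the pairs in question, at least $cm$ of the compact sets $x'B_Rx^{-1}$ have a common point. So there is no infinite disjoint collection of these sets, and they all meet one compact set $E$. Thus $x'\in ExB_R$.
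\end{proof}

\section{The Rigidity of the Phase Space}\label{sec:rigid}

In this section we prove our first main theorem. We pass to limits of translates of $\Lambda$, obtain a cocycle from $N$ to $N'$, and replace it by a homomorphism.

\subsection{A Measure Coupling}

Let $\Omega$ be the set of non-empty limits of left translates of $\Lambda$ in the Chabauty-Fell topology. It is a locally compact space on which $N\times N'$ acts from the right by $\omega\cdot(u,v) = (u,v)^{-1}\omega$. Every $\omega\in\Omega$ is $1$-separated and satisfies Lemma~\ref{lem:Lambda}(iii), with uniform bounds. By approximation, Proposition~\ref{prop:match} also holds, with slightly different constants, for pairs taken from $\omega\times\omega'$ for any $\omega,\omega'\in\Omega$.

Fix a left-invariant Borel order on $N'$, for instance a lexicographic order along a central series. For $\omega\in\Omega$, take the least integer $n\geq1$ such that $\omega$ meets $B_n\times N'$. Let $X$ be the set of those $\omega$ for which the smallest second coordinate of the finitely many points in this intersection is $e$. Then $(\xi,v)\mapsto\xi\cdot(e,v)$ is a Borel bijection from $X\times N'$ to $\Omega$. The condition
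\[
\xi u := \xi\cdot(u,D(\xi,u))\in X
\]
defines an action of $N$ on $X$ and a Borel cocycle $D\colon X\times N\to N'$. That is,
\[
D(\xi,uw) = D(\xi,u)D(\xi u,w).
\]
An invariant Radon measure $\mu$ on $\Omega$ is the product of Haar measure with an $N$-invariant measure $\nu$ on $X = \Omega/N'$. In the same way it induces an $N'$-invariant measure $\nu'$ on $\Omega/N$.

\begin{prop}\label{prop:coupling}
There is a non-zero ergodic invariant measure $\mu$ for which both $\nu$ and $\nu'$ are finite.
\end{prop}

\begin{proof}
Let $\mu_T$ be the image of $|B_T|^{-1}$ times Haar measure on $B_T\times N'$ under $h\mapsto h^{-1}\Lambda$. The set $\Lambda_T = \Lambda\cap(B_T\times N')$ has cardinality comparable to $|B_T|$. Hence the $\mu_T$ are locally uniformly bounded, and they give mass $\gtrsim1$ to the relatively compact open set $\Omega_1$ of those $\omega$ which meet the open unit ball. A vague limit point $\mu$ is non-zero, and it is invariant by the F\o lner property.

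We claim that for all $L\geq3$ and $\delta>0$,
\begin{equation}\label{eq:thin}
\mu\bigl\{\omega\in\Omega_1\mid\#(\omega\cap(B_L\times N'))\leq\delta|B_L|\bigr\}\leq C\delta,
\end{equation}
with $C$ independent of $L$ and $\delta$, and that the same holds for $N\times B_L$.

Put $\ell = (L-1)/2$. Call the points of $\Lambda_{\ell+1}$ reference points. Take $R,c$ from Proposition~\ref{prop:match} for $r=1$, and let $L'-1$ be $2R$ plus the diameter of the set of second coordinates of the reference points. Call $(x,y)\in\Lambda$ \emph{thin} if $B(x,L-1)\times B(y,L'-1)$ contains at most $\delta|B_L|$ points of $\Lambda$.

Suppose that $B(x_0,\ell)\times N'$ contains $t$ thin points. Pair each of them with a reference point whose first coordinate is within distance $1$ of $x_0^{-1}x$. This is a $1$-family, so at least $ct$ of the thin points have second coordinates within distance $L'-1$ of one another. Hence $t\leq\delta|B_L|/c$. Integrating over $x_0\in B_{T+L}$ and using doubling, we find that $\Lambda_{T+1}$ contains at most $C\delta|B_T|$ thin points for large $T$.

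The set of $\omega\in\Omega_1$ with at most $\delta|B_L|$ points in $B_L\times B_{L'}$ is open and contains the set in \eqref{eq:thin}. If $h^{-1}\Lambda$ belongs to it, then $h$ is within distance $1$ of a thin point. This proves \eqref{eq:thin}.

For $N\times B_L$ we exchange the two factors in the definition of thin points. The integration is now over the $\ell$-neighbourhood of the second projection of $\Lambda_{T+1}$. By Lemma~\ref{lem:Lambda}(ii) and Corollary~\ref{cor:folner}, this set has measure $\lesssim\#\Lambda_{T+1+C_{\ell+1}}$, which is $\lesssim|B_T|$ for large $T$ with a constant independent of $L$. The rest of the argument is unchanged.

Finally, the set $X^1$ of those $\xi\in X$ which meet $B_1\times N'$ has finite measure, and
\[
\#(\xi\cap(B_L\times N'))\lesssim\int_{B_{L+1}}\one_{X^1}(\xi u)\,du.
\]
By the mean ergodic theorem, the right-hand side divided by $|B_L|$ tends to $0$ in $L^2(\nu)$ on the union of the ergodic components of infinite measure. Since $\delta$ is arbitrary in \eqref{eq:thin} and the translates of $\Omega_1$ cover $\Omega$, this union is null. The same argument applies to $\nu'$. So almost every ergodic component of $\mu$ has the required properties.
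\end{proof}

\subsection{Untwisting the Cocycle}

Fix such a $\mu$, normalised so that $\nu(X)=1$, and let $Z'$ be the centre of $N'$. Identities involving $u\in N$ are understood to hold almost everywhere for each $u$.

\begin{lem}\label{lem:central}
Let $(\rho_\xi)_{\xi\in X}$ be a measurable family of probability measures on $N'$ with $\rho_{\xi u} = D(\xi,u)^{-1}\rho_\xi D(\xi,u)$. Then almost every $\rho_\xi$ is supported on $Z'$.
\end{lem}

\begin{proof}
For $\omega = \xi\cdot(e,v)$ put $\rho_\omega = v^{-1}\rho_\xi v$. This family is $N$-invariant and $N'$-equivariant. Its integral over $\Omega/N$ is thus a finite conjugation-invariant measure on $N'$. The orbits of a one-parameter group of conjugations are polynomial curves, so by Poincar\'e recurrence almost all of them are constant. Applying this to a basis of the Lie algebra shows that the measure is supported on $Z'$.
\end{proof}

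A probability measure supported on a coset of $Z'\cong\R^k$ has a \emph{median}, obtained by taking the lower median in each coordinate. Since $Z'$ is central, this construction commutes with left and right multiplication by elements of $N'$.

\begin{lem}\label{lem:transfer}
There is a measurable map $f\colon X\times X\to N'$ such that
\[
f(\xi u,\eta u) = D(\xi,u)^{-1}f(\xi,\eta)D(\eta,u).
\]
\end{lem}

\begin{proof}
Let $X_r$ be the set of those $\xi\in X$ which meet $B_r\times B_r$, and choose $r$ with $\nu(X_r)>7/8$. If $\xi u\in X_r$, then $\xi$ contains a point within distance $r$ of $(u,D(\xi,u))$. By the mean ergodic theorem, for all $(\xi,\eta)$ outside a set whose measure tends to $0$ as $T\to\infty$, we have $\xi u,\eta u\in X_r$ for at least half of the $u\in B_T$.

To each such $u$ assign, measurably, a corresponding pair of points in $\eta\times\xi$. Their first coordinates are within distance $2r$ of each other. There are $O(|B_T|)$ possible pairs, and each is assigned to a set of measure at most $|B_r|$. Hence $\gtrsim|B_T|$ pairs are assigned to sets of measure $\gtrsim1$. Applying Proposition~\ref{prop:match} to these pairs, we obtain $b_T(\xi,\eta)\in N'$ with
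\begin{equation}\label{eq:return}
\bigl|\{u\in B_T\mid D(\xi,u)^{-1}b_T(\xi,\eta)D(\eta,u)\in B_{R_1}\}\bigr|\geq c_1|B_T|,
\end{equation}
where $R_1,c_1>0$ do not depend on $T,\xi,\eta$. After increasing $R_1$, we may choose $b_T$ measurably from a countable dense set. On the exceptional set we put $b_T=e$.

Let $N$ act on $X\times X\times N'$ by
\[
(\xi,\eta,h)u = (\xi u,\eta u,D(\xi,u)^{-1}hD(\eta,u)).
\]
Average over $u\in B_T$ the translates of the measure $\nu\otimes\nu$ placed on the graph of $b_T$, and take a weak-$*$ limit point in the dual of $L^1(X\times X;C_0(N'))$. The limit is invariant. It is therefore a family of measures $\rho_{\xi,\eta}$ of mass at most $1$ with
\[
\rho_{\xi u,\eta u} = D(\xi,u)^{-1}\rho_{\xi,\eta}D(\eta,u).
\]
By \eqref{eq:return}, it has mass at least $c_1(\nu\otimes\nu)(E)$ over every invariant set $E\subset X\times X$. So $\rho_{\xi,\eta}\neq0$ almost everywhere, and we normalise these measures to have mass $1$.

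Choose $\eta$ according to $\nu$, and then $h,h'$ independently according to $\rho_{\xi,\eta}$. The law of $hh'^{-1}$ satisfies the hypothesis of Lemma~\ref{lem:central}. Thus $\rho_{\xi,\eta}$ is supported on a single coset of $Z'$. Let $f(\xi,\eta)$ be its median.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $\pi$ and $\pi'$ be square-integrable representations of nilpotent Lie groups $G$ and $G'$ on the same Hilbert space. If they have the same homogeneous coorbit spaces, or merely satisfy {\rm(H)}, then $G/Z(G)$ and $G'/Z(G')$ are isomorphic Lie groups.
\end{thm}

\begin{proof}
For fixed $\xi$ and random $\eta,\zeta$, the law of $f(\xi,\eta)f(\eta,\zeta)f(\xi,\zeta)^{-1}$ satisfies the hypothesis of Lemma~\ref{lem:central}. This product is therefore central almost everywhere. Fix a typical $\zeta$ and put $h(\xi) = f(\xi,\zeta)$. Then
\[
f_1(\xi,\eta) := h(\xi)^{-1}f(\xi,\eta)h(\eta)\in Z',
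\]
and the cocycle $D_1(\xi,u) := h(\xi)^{-1}D(\xi,u)h(\xi u)$ satisfies
\[
D_1(\xi,u)^{-1}D_1(\eta,u) = f_1(\xi u,\eta u)f_1(\xi,\eta)^{-1}.
\]
The right-hand side is central, and its laws form a tight family as $u$ varies. Hence $D_1(\cdot,u)$ takes its values in a single coset of $Z'$. If $b(u)$ is its median, there is a compact set $E\subset Z'$ such that
\[
\nu\{\xi\mid D_1(\xi,u)\in b(u)E\}>3/4\qquad\text{for all }u\in N.
\]

By the cocycle identity, $\beta(u,w) = b(uw)^{-1}b(u)b(w)$ is a bounded Borel $2$-cocycle with values in $Z'$. Let $z(u)$ be a weak-$*$ limit point of the averages of $\beta(u,w)$ over $w\in B_T$. Then $z$ is bounded, and $\beta(u,w) = z(u)z(w)z(uw)^{-1}$ almost everywhere. So $b(u)z(u)^{-1}$ agrees almost everywhere with a continuous homomorphism $\psi\colon N\to N'$.

It remains to show that $\psi$ is injective. By the definition of $D_1$, there is an $r$ such that, for almost every $u\in\psi^{-1}(B_1)$, the conditions $\xi u\in X_r$ and $D(\xi,u)\in B_r$ hold together with probability at least $1/2$. They imply that $\xi$ meets $B(u,r)\times B_{2r}$. By Lemma~\ref{lem:Lambda}(iii), for each $\xi$ this happens only on a set of $u$ of uniformly bounded measure. Hence $\psi^{-1}(B_1)$ has finite measure. The kernel of $\psi$ is then compact, and so trivial.

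Thus $\dim N\leq\dim N'$. By symmetry the dimensions are equal, and $\psi$ is an isomorphism.
\end{proof}

In particular, a representation with non-Abelian phase space does not have the homogeneous coorbit spaces of the Schr\"odinger representation in any realisation. This applies to the Dynin-Folland groups of all dimensions.

\section{The Relatives of the Dynin-Folland Group}\label{sec:groups}

In this section we describe a family of groups with a common phase space and prove the homological lemma behind the counterexample.

\subsection{The Groups $G_A$}

From now on $N$ is the free $2$-step nilpotent group on three generators. Its Lie algebra $\n$ has a basis $X_1,X_2,X_3,Z_1,Z_2,Z_3$ with
\[
[X_2,X_3]=Z_1,\qquad[X_3,X_1]=Z_2,\qquad[X_1,X_2]=Z_3.
\]
Let $x^i,z^j$ be the dual basis. For an invertible real $3\times3$ matrix $A$ of trace zero, the form
\[
\omega_A = \sum_{i,j}A_{ij}\,x^i\wedge z^j
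\]
is closed and non-degenerate. Moreover, $\omega_A^3$ is $\det A$ times a fixed volume form.

Let $G_A$ be the group with Lie algebra $\n\oplus\R S$, where $S$ is central and the bracket of $U,W\in\n$ is $[U,W]+\omega_A(U,W)S$. By Moore and Wolf~\cite{MW}, it has a unique irreducible unitary representation $\pi_A$ with $\pi_A(\exp tS) = e^{2\pi it}$. This representation is square-integrable with phase space $N$, and the Haar measure which makes $V$ isometric is $|\omega_A^3|/3!$.

\begin{lem}\label{lem:iso}
If the Lie algebras of $G_A$ and $G_{A'}$ are isomorphic, then $A$ is conjugate to a multiple of $A'$. In particular, $(\operatorname{tr}A^2)^3/(\det A)^2$ is an invariant.
\end{lem}

\begin{proof}
An isomorphism rescales $S$ and induces an automorphism of $\n$. If this automorphism acts by the matrix $P$ on $\n/[\n,\n]$, then it acts by $(\det P)P^{-T}$ on the span of the $Z_j$. Comparing the brackets $[X_i,Z_j]$ shows that $A$ is a multiple of $P^TA'P^{-T}$.
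\end{proof}

The seven-dimensional Dynin-Folland group belongs to this family. In the notation of \cite{FRR}, take $(X_1,X_2,X_3) = (X_u,X_v,X_z)$ and $S = X_s$. Then $(Z_1,Z_2,Z_3) = (\frac12X_x,\frac12X_y,X_w)$, and the commutation relations give
\[
A_{DF} = \operatorname{diag}(\tfrac12,\tfrac12,-1),\qquad\det A_{DF} = -\tfrac14.
\]

\subsection{Left Translations and Homology}

The group generated by the left and right translations of $N$ has the Lie algebra
\[
\mathfrak{m} = (\n\oplus\n)/\{(Z,Z)\mid Z\in[\n,\n]\}.
\]
Let $\iota\colon\n\to\mathfrak{m}$ be the inclusion of the first summand. Write $\mathrm{PD}$ for Poincar\'e duality on $\n$, that is, contraction of forms into $X_1\wedge X_2\wedge X_3\wedge Z_1\wedge Z_2\wedge Z_3$.

\begin{lem}\label{lem:homology}
The classes $\iota_*\mathrm{PD}(\omega_A)$ and $\iota_*\mathrm{PD}(\omega_A^2)$ vanish in the Lie algebra homology $H_*(\mathfrak{m})$.
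\end{lem}

\begin{proof}
In $\mathfrak{m}$, each $Z_j$ is the bracket of two elements $U,W$ of the second summand, and these commute with $\iota(\n)$. For every cycle $\gamma$ of $\n$ we therefore have $\partial(U\wedge W\wedge\gamma) = \pm Z_j\wedge\gamma$. So it suffices to write both classes as sums of terms $Z_j\wedge\gamma$ with $\gamma$ a cycle.

The bivector $\mathrm{PD}(\omega_A^2)$ is a combination of the $Z_j\wedge X_i$, and each $X_i$ is a cycle.

Poincar\'e duality turns contraction with $Z_j$ into exterior multiplication by $\pm Z_j$. It thus remains to write $\omega_A$ as a sum of contractions of closed $3$-forms with the $Z_j$. Since $\operatorname{tr}A=0$, the form $\omega_A$ is a combination of the forms
\[
\alpha = x^i\wedge z^j\qquad\text{and}\qquad\alpha = x^i\wedge z^i-x^j\wedge z^j,\qquad i\neq j.
\]
Each $\alpha$ is closed. If $k$ is the third index, then $dz^k = \pm x^i\wedge x^j$, so $\alpha\wedge z^k$ is closed as well. Its contraction with $Z_k$ is $\alpha$.
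\end{proof}

\section{The Coincidence of the Coorbit Spaces}\label{sec:flex}

In this final section we prove our second main theorem. We encode $\pi_A$ by a projection over a lattice, compute its class by the index theorem, and show that only $\det A$ survives once left translations are allowed.

\subsection{Gram Projections}

Fix a lattice $\Gamma\subset N$ which is rational with respect to our basis, and put $M = \Gamma\backslash N$. Let
\[
\Sigma = (\Gamma\times\Gamma)/\{(z,z)\mid z\in Z(\Gamma)\}.
\]
This is a lattice in the nine-dimensional group with Lie algebra $\mathfrak{m}$. It acts on $\Gamma$ by $(\gamma_1,\gamma_2)\gamma = \gamma_2\gamma\gamma_1^{-1}$, and $\iota$ embeds $\Gamma$ in $\Sigma$ as the right translations.

We write $\Sch(\Gamma)$ and $\Sch(\Sigma)$ for the convolution algebras of rapidly decreasing functions. Matrices over them are dense, and closed under the holomorphic functional calculus, in the matrices over $C^*(\Gamma)$ and $C^*(\Sigma)$ respectively~\cite{Jo}.

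Suppose that $\omega_A$ defines an integral cohomology class on $M$. Then $\Gamma$ lifts to a subgroup of $G_A/\exp(\Z S)$, and we fix a lift. It turns $\pi_A$ into a unitary representation of $\Gamma$. It also defines a line bundle $\LB_A$ on $M$, associated with the central character, whose real Chern class is $\pm[\omega_A]$. The sign is a matter of convention and does not depend on $A$. For a positive integer $k$ we use the induced lift for $kA$, so that $\LB_{kA} = \LB_A^k$.

By the sampling theorem~\cite{Gr91}, there are $u_1,\dots,u_q\in N$ such that the vectors $\pi_A(\gamma)\pi_A(u_j)g$, for $\gamma\in\Gamma$ and $j\leq q$, form a frame. Let $C_A\colon\HS\to\ell^2(\Gamma)^q$ be its coefficient operator. The Gram matrix $C_AC_A^*$ is right convolution by an element of $M_q(\Sch(\Gamma))$, and $0$ is not an accumulation point of its spectrum. Hence the projection $p_A$ onto the range of $C_A$ lies in $M_q(\Sch(\Gamma))$. The isometric part of $C_A$, which maps $\HS$ onto the range of $p_A$, is
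\[
J_A = w_AC_A\qquad\text{with }w_A\in M_q(\Sch(\Gamma)).
\]

Let $[M]$ be the $K$-homology class of the Dirac operator for the invariant parallelisation of $M$. Let $\Ind_\Gamma\colon K_0(M)\to K_0(C^*(\Gamma))$ be the assembly map~\cite{BCH}.

\begin{lem}\label{lem:index}
We have $[p_A] = \pm\Ind_\Gamma([M]\cap\LB_A)$, where the sign depends only on the sign of $\det A$.
\end{lem}

\begin{proof}
Consider the $G_A$-invariant operators with continuous kernel and finite propagation on the $L^2$-sections of the pull-back of $\LB_A$ to $N$. Their closure is a twisted group $C^*$-algebra of $N$. By the uniqueness of $\pi_A$ it is isomorphic to the compact operators, and its $K_0$-group is generated by the minimal projection $P = VV^*$. The invariant Dirac operator on $N$ with coefficients in this line bundle has an index in that group (cf.~\cite{CM}), say $j[P]$ with $j\in\Z$.

Now regard these operators only as $\Gamma$-invariant, and hence as elements of the stabilisation of $C^*(\Gamma)$. The index becomes $\Ind_\Gamma([M]\cap\LB_A)$. The class $[P]$ becomes $[p_A]$, because $J_AV^*$ is a $\Gamma$-equivariant partial isometry from $P$ to $p_A$ with rapidly decreasing kernel. Thus
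\[
\Ind_\Gamma([M]\cap\LB_A) = j[p_A].
\]

Apply the canonical trace of $C^*(\Gamma)$. By Atiyah's $L^2$-index theorem~\cite{At}, the left-hand side gives $\pm\int_M\omega_A^3/3!$, with a sign independent of $A$. The kernel of $P$ equals $1$ on the diagonal, so the trace of $p_A$ is the volume $\int_M|\omega_A^3|/3!$. Hence $j=\pm1$, with the stated dependence on $A$.
\end{proof}

\subsection{The Intertwining Operator}

\begin{thm}\label{thm:flex}
Let $A,A'$ be rational $3\times3$ matrices of trace zero with $\det A = \det A'\neq0$. There is a unitary operator $U$ between the Hilbert spaces of $\pi_A$ and $\pi_{A'}$ which maps the smooth vectors onto the smooth vectors, and whose extension to distribution vectors satisfies
\[
U\,\Co_{\pi_A}(Y) = \Co_{\pi_{A'}}(Y),
\]
with equivalent norms, for every admissible function space $Y$ on $N$.
\end{thm}

\begin{proof}
The dilation $\delta_t$ given by $X_i\mapsto tX_i$, $Z_j\mapsto t^2Z_j$, $S\mapsto S$ is an isomorphism from $G_{t^3A}$ to $G_A$, and $\pi_{t^3A}\cong\pi_A\circ\delta_t$. The induced automorphism of $N$ permutes the admissible spaces. We may therefore replace $A,A'$ by $kA,kA'$ for any positive integer $k$. In particular we may assume that $\omega_A$ and $\omega_{A'}$ are integral on $M$.

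\emph{Step 1: equality in $K$-theory.} For $j=1,2,3$ consider
\[
\theta_j = \iota_*\Bigl([M]\cap\bigl((\LB_A-1)^j-(\LB_{A'}-1)^j\bigr)\Bigr)\in K_0(B\Sigma).
\]
By Nomizu's theorem~\cite{No}, the real homology of $M$ and of $B\Sigma$ is that of $\n$ and of $\mathfrak{m}$, compatibly with $\iota$. Since $M$ is parallelisable, the Chern character of $\theta_j$ is a linear combination of the classes
\[
\iota_*\mathrm{PD}(\omega_A^l-\omega_{A'}^l),\qquad l=1,2,3.
\]
These vanish for $l=1,2$ by Lemma~\ref{lem:homology}, and for $l=3$ because the determinants are equal. So each $\theta_j$ is a torsion element.

As $\dim M=6$, we have $(\LB-1)^4=0$ for every line bundle $\LB$ on $M$. Consequently
\[
\iota_*\bigl([M]\cap(\LB_A^k-\LB_{A'}^k)\bigr) = \sum_{j=1}^3\binom{k}{j}\theta_j = 0
\]
whenever $k$ is sufficiently divisible. For such $k$, Lemma~\ref{lem:index} and the naturality of the assembly map give
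\begin{equation}\label{eq:K}
[p_{kA}] = [p_{kA'}]\qquad\text{in }K_0(C^*(\Sigma)).
\end{equation}

\emph{Step 2: cancellation.} Fix orthonormal smooth vectors $h_1,\dots,h_{10}$. The separation of $\delta_t\Gamma$ tends to infinity with $t$. By the decay of matrix coefficients and Schur's test, the Gram matrix of the system $\pi_{kA}(\gamma)h_i$ is within $1/2$ of the identity for large $k$. The synthesis operator of this system, followed by $J_{kA}$, is then a matrix over $\Sch(\Gamma)$ which is bounded below. Its isometric part shows that the module defined by $p_{kA}$ has a free direct summand of rank $10$. Fix a large $k$ for which \eqref{eq:K} also holds, and rename $kA,kA'$ as $A,A'$.

The algebra $C^*(\Sigma)$ is obtained from $\mathbb{C}$ by nine crossed products with $\Z$. Each of them raises the topological stable rank by at most one, and this rank bounds the Bass stable rank~\cite{Ri83}. So the Bass stable rank of $C^*(\Sigma)$ is at most $10$.

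We use Warfield's cancellation theorem~\cite{War}: if a ring $\mathcal{R}$ has stable rank at most $s$, if $E\oplus\mathcal{R}\cong F\oplus\mathcal{R}$, and if $E$ has a direct summand $\mathcal{R}^s$, then $E\cong F$. Applied repeatedly to \eqref{eq:K}, it shows that $p_A$ and $p_{A'}$ are Murray-von Neumann equivalent over $C^*(\Sigma)$. We may assume that both are $q\times q$ matrices. Approximate a partial isometry between them by $v_0\in M_q(\Sch(\Sigma))$ and take the isometric part of $p_{A'}v_0p_A$. This gives
\[
v\in M_q(\Sch(\Sigma))\qquad\text{with}\qquad v^*v = p_A,\quad vv^* = p_{A'}.
\]

\emph{Step 3: the coorbit spaces.} The action of $\Sigma$ on $\Gamma$ defines a $*$-representation of $\Sch(\Sigma)$ on $\ell^2(\Gamma)$, which extends right convolution by $\Sch(\Gamma)$. Hence $U = J_{A'}^*vJ_A$ is unitary, and
\[
U = C_{A'}^*\,w\,C_A,\qquad U^{-1} = C_A^*\,w^*C_{A'},\qquad w = w_{A'}^*vw_A\in M_q(\Sch(\Sigma)).
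\]
Coefficient operators map smooth vectors continuously to rapidly decreasing sequences, and their adjoints map such sequences continuously to smooth vectors. The operators $w$ and $w^*$ preserve rapid decay. So $U$ is an isomorphism between the spaces of smooth vectors, and both formulas extend to distribution vectors.

Let $Y$ be admissible, and let $Y_d$ be the space of sequences on $\Gamma$ with norm $\|\sum_\gamma|c_\gamma|\one_{B(\gamma,1)}\|_Y$. An element of $\Sigma$ acts on $Y_d$ by a left translation followed by a right translation, so its norm grows at most polynomially in the word length. Therefore $w$ and $w^*$ are bounded on $Y_d^q$. By \eqref{eq:atoms}, the coefficient operators map the coorbit spaces of $Y$ boundedly into $Y_d^q$, and their adjoints map $Y_d^q$ boundedly back. Thus $U$ and $U^{-1}$ are bounded between $\Co_{\pi_A}(Y)$ and $\Co_{\pi_{A'}}(Y)$.
\end{proof}

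\begin{cor}\label{cor:DF}
Let $\pi$ be the generic representation of the seven-dimensional Dynin-Folland group with parameter $\lambda=1$, realised on $L^2(\R^3)$ as in \cite{FRR}. There are square-integrable representations $\pi_k$ of nilpotent groups $G_k$, $k\in\Z$, on $L^2(\R^3)$ such that:
\begin{itemize}
\item[(i)] the groups $G_k/\ker\pi_k$ are pairwise non-isomorphic, and none is locally isomorphic to the Dynin-Folland group;
\item[(ii)] the smooth vectors of each $\pi_k$ are the Schwartz functions;
\item[(iii)] $\Co_{\pi_k}(Y) = \Co_\pi(Y)$ for every admissible $Y$ and every $k$.
\end{itemize}
In particular, each $G_k$ produces all the Heisenberg-modulation spaces $E^{p,q}_s(\R^3)$.
\end{cor}

\begin{proof}
Let $A_k$ be the companion matrix of $t^3-kt+\frac14$. It is rational, with trace $0$, determinant $-\frac14$ and $\operatorname{tr}A_k^2=2k$, while $\operatorname{tr}A_{DF}^2=\frac32$. Put $G_k = G_{A_k}$. The kernel of $\pi_{A_k}$ is discrete, so Lemma~\ref{lem:iso} gives (i). For (ii) and (iii), take $\pi_k = U^{-1}\pi_{A_k}U$, with $U$ given by Theorem~\ref{thm:flex} for the pair $A_{DF},A_k$.
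\end{proof}

\begin{rem}
The representations in Corollary~\ref{cor:DF} satisfy (H), so the conclusion of Theorem~\ref{thm:rigid} cannot be improved to an isomorphism of the groups modulo the kernels. The realisations $\pi_k$ come from an existence argument, and we do not claim that they act by explicit generalised time-frequency shifts. Theorem~\ref{thm:rigid}, in turn, uses the whole family of homogeneous spaces and not only the spaces $L^{p,q}$. We do not obtain a necessary and sufficient condition for two groups with the same phase space to have the same coorbit spaces. The proof of Theorem~\ref{thm:flex} suggests that it should involve the image of $\mathrm{PD}(e^{\omega})$ in $H_*(\mathfrak{m})$.
\end{rem}

\end{document}
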